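\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\ve}{\varepsilon}
\newcommand{\dout}{d_{\rm out}}

\title{A short proof of the categorification of the Kauffman bracket\\
skein module of $I$-bundles over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asaeda, Przytycki and Sikora extended Khovanov homology to links in orientable
$I$-bundles over surfaces. We give a short, self-contained proof that their
homology groups are well defined, are link invariants, and categorify the
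Kauffman bracket. The main point is that their partial differentials are the
leading terms of operators which visibly commute after a Fourier transform.
This removes the classification of two-crossing configurations from the proof
of $d^2=0$. Orientable and unorientable surfaces are treated together, with
arbitrary coefficients (modulo $2$ for the projective plane, as in the original).
\end{abstract}

\section{Introduction}

Khovanov \cite{K} realized the Jones polynomial as the Euler characteristic of
a chain complex built from a link diagram in the plane. Asaeda, Przytycki and
Sikora \cite{APS} built such a complex from a diagram in any surface
$F\ne\RP^2$, and obtained homology groups of links in the orientable $I$-bundle
over $F$. The difficulty on a surface is that a change of smoothing may turn one
circle into one circle, and that the differential depends on how the circles
lie in $F$. Consequently $d^2=0$ is proved in \cite{APS} by listing the five
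connected graphs with two crossings and examining, for each of them, the initial
states and the patterns of trivial and nontrivial circles. In this paper we
replace that analysis by a single computation.

Color the edges of a diagram with two colors, and let $E_v$ switch the smoothing
at a crossing $v$, with a weight $1\pm\sqrt{-1}$, provided that only one color
is present at $v$. The operators $E_v$ obviously commute, and they take no
notice of the surface. In the basis of enhanced states, which is the Fourier
transform of the basis of colorings, their entries are given by one cosine
formula. We read from it that the partial differential $d_v$ of \cite{APS} is
the leading term of $E_v$ with respect to the labels of the trivial circles.
Hence the $d_v$ commute as well.

The later proofs known to us for this complex assume that $F$ is orientable.
Boerner \cite{Bo} uses modules of surfaces embedded in $F\times I$. Manturov and
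Nikonov \cite{MN} work modulo $2$ and check a table of cases. The closest
argument is that of Li, Xie and Zhang \cite{LXZ}, who also treat a deformation.
In genus zero they take leading terms of Khovanov's maps, following Winkeler
\cite{W} (see also \cite{M,R}); they then examine eight configurations in the
torus, and reduce the other surfaces to these two cases.

Thus the use of leading terms is not new. Neither is the basis of colorings,
which comes from Lee \cite{L} and Bar-Natan and Morrison \cite{BM}, and our
operators belong to one of the unoriented field theories of Turaev and Turner
\cite{TT} (Remark \ref{gauss}). What we add is the observation that this one
theory has the differential of \cite{APS} as its leading term on every surface
other than $\RP^2$, including the terms caused by M\"obius bands. For the
Reidemeister moves we use the cancellation method of Khovanov and Bar-Natan
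\cite{K,BN1,BN2}, which is known to carry over to surfaces \cite{MN,LXZ}. We
write it out in full.

Sections \ref{s_chain} and \ref{s_diff} define the complex. Sections
\ref{s_hom} and \ref{s_moves} state the existence and invariance theorems
\cite[Theorems 5.1, 6.1, 6.2]{APS}, and Section \ref{s_cat} computes the Euler
characteristic \cite[Section 8]{APS}. The proofs of existence and invariance are
collected in Section \ref{s_proofs}. They use no result from the papers above.

\section{States and chain groups}\label{s_chain}

Let $F$ be a connected surface and let $M$ be the $I$-bundle over $F$ with
oriented total space. A link diagram $D$ in $F$, with its blackboard framing,
represents a \emph{band link} in $M$, whose components are annuli or M\"obius
bands. Each crossing has a positive and a negative smoothing, namely those with
coefficients $A$ and $A^{-1}$ in the Kauffman bracket.

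A \emph{Kauffman state} $u$ puts a marker $+$ or $-$ at each crossing.
Smoothing according to the markers gives disjoint simple closed curves, the
\emph{circles} of $u$. A circle is \emph{trivial} if it bounds a disk in $F$,
and \emph{bounding} if it bounds a disk or a M\"obius band. Let $\C(F)$ be the
set of homotopy classes of unoriented simple closed curves that are not
bounding.

An \emph{enhanced state} $S$ over $u$ gives each circle $\gamma$ of $u$ a label
$S(\gamma)=\pm1$, as in \cite{V}. Let $I(S)=I(u)$ be the number of positive
markers minus the number of negative ones, and put
\[
\ell(S)=\sum_{\text{all }\gamma}S(\gamma),\qquad
\tau(S)=\sum_{\gamma\text{ trivial}}S(\gamma),\qquad
\Psi(S)=\sum_{\gamma\text{ not bounding}}S(\gamma)\,\gamma\ \in\Z\C(F),
\]
and $J(S)=I(S)+2\tau(S)$. The chain group $C_{ijs}(D)$ is freely generated by
the enhanced states with $(I,J,\Psi)=(i,j,s)$. We write $C(D)$ for the sum of
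these groups.

\section{The differential}\label{s_diff}

Let $v$ have a positive marker in $u$, and let $u_v$ be the result of making
that marker negative. The circles of $u$ and of $u_v$ which pass through the
smoothings of $v$ are called \emph{active}. The remaining circles are common to
the two states. Let $n$ be the total number of active circles in $u$ and $u_v$.
Either $n=3$ and the change $u\to u_v$ is a merge or a split, or $n=2$ and one
circle becomes one circle. In the latter case we call the change \emph{twisted}.

The next lemma contains all the topology needed for the differential.

\begin{lemma}\label{top}
Suppose that one of the active circles is trivial. If $n=3$, then the other two
are isotopic. If $n=2$, then the other one bounds a M\"obius band.
\end{lemma}

\begin{proof}
Each of $u$, $u_v$ arises from the other by surgery along a band $b\subset F$.
So we may assume that the trivial circle $\gamma$ belongs to $u$. Let $U$ be a
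disk bounded by $\gamma$. If $b\subset U$, then $n=3$ and all the active circles
are trivial. Otherwise $b$ is attached to $U$ from the outside. If its other end
is on another circle, then the surgery pushes an arc of that circle across the
disk $U\cup b$. If its other end is on $\gamma$, then $U\cup b$ is an annulus or
a M\"obius band, whose boundary consists of the active circles of $u_v$.
\end{proof}

A curve in $F$ bounds both a disk and a M\"obius band only if $F=\RP^2$, and in
$\RP^2$ the boundary of every M\"obius band is trivial. Therefore the number $k$
of trivial active circles satisfies
\begin{equation}\label{k}
k\in
\begin{cases}
\{0,1,3\} & \text{if } n=3,\\
\{0,1\} & \text{if } n=2 \text{ and } F\ne\RP^2,\\
\{0,2\} & \text{if } n=2 \text{ and } F=\RP^2.
\end{cases}
\end{equation}

Call enhanced states $S$ over $u$ and $S'$ over $u_v$ \emph{adjacent} if they
agree on the common circles, and write $\Delta\tau=\tau(S')-\tau(S)$ and
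$\Delta\ell=\ell(S')-\ell(S)$. The \emph{partial differential} $d_v(S)$ is the
sum of all $S'$ adjacent to $S$ such that
\begin{equation}\label{rule}
\Delta\tau=1\quad\text{and, if } n=3,\quad \Delta\ell=1.
\end{equation}
We put $d_v(S)=0$ if $v$ has a negative marker in $S$. Write $\pm$ for the label
of a trivial circle and $\ve0$ for the label $\ve$ of a nontrivial one. By
\eqref{k}, the rule \eqref{rule} allows exactly the following transitions of the
active circles, where the order within a pair is immaterial:
\begin{equation}\label{table}
\begin{array}{r@{\ \to\ }l@{\qquad\qquad}r@{\ \to\ }l}
(-,-)&(-) & (+)&(+,+)\\
(+,-)&(+) & (-)&(+,-)\\
(\ve0,-)&(\ve0) & (\ve0)&(\ve0,+)\\
(\ve0,-\ve0)&(+) & (-)&(\ve0,-\ve0)\\
(\ve0)&(+) & (-)&(\ve0).
\end{array}
\end{equation}
These are the transitions of \cite[Table 2.1]{APS}.

The map $d_v$ lowers $I$ by $2$ and preserves $J$. It also preserves $\Psi$.
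Indeed, $\Delta\tau=1$ forces some active circle to be trivial. By Lemma
\ref{top}, either all the active circles are bounding, or $n=3$ and the other
two represent the same $\gamma\in\C(F)$. In the second case $\Psi$ changes by
$(\Delta\ell-\Delta\tau)\gamma=0$.

Now order the crossings, let $t(S,v)$ count the negative markers of $S$ at
crossings later than $v$, and define
\[
d\colon C_{ijs}(D)\to C_{i-2,j,s}(D),\qquad d(S)=\sum_v(-1)^{t(S,v)}d_v(S).
\]

\begin{remark}
In \cite{APS} the transitions are also described as those which preserve $J$ and
$\Psi$. By the argument just given, this agrees with \eqref{rule} except when a
merge or split involves two nontrivial circles bounding M\"obius bands, whose
labels $\Psi$ does not record. There we follow the table, as do the proofs in
\cite{APS}. One has to: if those labels were unrestricted, adding a negative
kink to such a circle would raise the rank of its homology from $2$ to $4$.
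\end{remark}

\section{Homology groups}\label{s_hom}

\begin{theorem}[Proof in Section \ref{p_dd}]\label{dd}
If $F\ne\RP^2$, then $d_vd_w=d_wd_v$ for all crossings $v,w$, and $d^2=0$. If
$F=\RP^2$, then the same identities hold modulo $2$.
\end{theorem}

Let $G$ be any abelian group, subject to $2G=0$ if $F=\RP^2$. We denote the
homology groups of $(C(D)\otimes G,d)$ by $H_{ijs}(D;G)$, and omit $G$ when
$G=\Z$. Over $\Z$ the projective plane has to be excluded
\cite[Example 5.2]{APS}; a modified differential for that case is given in
\cite{G}.

\section{Crossing order and Reidemeister moves}\label{s_moves}

\begin{theorem}[Proof in Section \ref{p_order}]\label{order}
The complexes defined by any two orderings of the crossings of $D$ are related
by a chain isomorphism $f_{12}$. These isomorphisms satisfy
$f_{23}f_{12}=f_{13}$.
\end{theorem}

One of the two smoothings of a kink produces a small circle. The kink is called
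positive or negative according to the marker of that smoothing.

\begin{theorem}[Proof in Sections \ref{p_local}--\ref{p_III}]\label{main}
Let $D$ and $D'$ be link diagrams in $F$.
\begin{enumerate}
\item If they differ by a second or third Reidemeister move, then
$H_{ijs}(D;G)\cong H_{ijs}(D';G)$ for all $i,j,s$.
\item Let $D'$ be $D$ with a negative kink added, the new crossing being first
in the ordering. Giving the new crossing the marker $-$ and the small circle the
label $-$ defines a chain map $\rho_I$, which induces isomorphisms
$H_{ijs}(D;G)\to H_{i-1,j-3,s}(D';G)$.
\item If $D'$ is $D$ with a positive kink added, then
$H_{ijs}(D;G)\cong H_{i+1,j+3,s}(D';G)$.
\end{enumerate}
\end{theorem}

By Reidemeister's theorem for band links, diagrams of isotopic links are related
by isotopies of $F$, second and third moves, and the addition or removal of
pairs of opposite kinks. The shifts in (2) and (3) cancel, so $H_{ijs}(D;G)$ is
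an isotopy invariant of band links in $M$.

\section{Categorification of the skein module}\label{s_cat}

In this section $F\ne\RP^2$. Let $\B(F)$ be the set of isotopy classes of
crossingless diagrams without trivial components, the empty one included. For a
Kauffman state $u$ with $r(u)$ trivial circles, let $b(u)\in\B(F)$ consist of
its other circles. The Kauffman bracket of $D$ is
\[
[D]=\sum_u A^{I(u)}(-A^2-A^{-2})^{r(u)}\,b(u)=\sum_{b\in\B(F)}p_b(D)\,b .
\]
The Kauffman bracket skein module of band links in $M$ is free with basis
$\B(F)$ (\cite[Theorem 3.1]{P}, \cite[Theorem 2.1]{APS}), so the $p_b(D)$ are
the coordinates of the link in that module. We need this fact only to interpret
the results below.

Take a variable $x_\gamma$ for each $\gamma\in\C(F)$, and write
$x^s=\prod x_\gamma^{s_\gamma}$ for $s=\sum s_\gamma\gamma$. For $b\in\B(F)$,
let $\phi(b)$ be the product, over the components $\gamma$ of $b$, of $2$ if
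$\gamma$ is bounding and of $x_\gamma+x_\gamma^{-1}$ otherwise. Extend $\phi$
linearly over $\Z[A^{\pm1}]$.

\begin{theorem}\label{euler}
For every diagram $D$,
\[
\sum_{i,j,s}(-1)^{(j-i)/2}A^j\,x^s\operatorname{rk}H_{ijs}(D)=\phi([D]).
\]
\end{theorem}

\begin{proof}
The sign alternates along each complex $C_{*js}(D)$, so we may replace homology
groups by chain groups. An enhanced state $S$ then contributes
$A^{I(S)}(-A^2)^{\tau(S)}x^{\Psi(S)}$. Sum over the labelings of a fixed Kauffman
state. A trivial circle gives the factor $-A^2-A^{-2}$, any other bounding
circle gives $2$, and each remaining circle $\gamma$ gives
$x_\gamma+x_\gamma^{-1}$.
\end{proof}

\begin{corollary}
If $F$ is orientable, then the groups $H_{ijs}(D)$ determine every $p_b(D)$. For
any $F$, and any $b\in\B(F)$ without bounding components, they determine
$\sum_{b'}2^{|b'|-|b|}p_{b'}(D)$. Here $b'$ runs over the elements of $\B(F)$
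which become $b$ when their bounding components are erased, and $|b|$ is the
number of components of $b$.
\end{corollary}

\begin{proof}
It is classical that such a system $b$ is determined up to isotopy by the
homotopy classes of its components, counted with multiplicity (cf.\ \cite{E}).
So the $\phi(b)$ are distinct monomials in the algebraically independent
elements $x_\gamma+x_\gamma^{-1}$. The stated sum is the coefficient of
$\phi(b)$ in $\phi([D])$. If $F$ is orientable, its only term is $p_b(D)$.
\end{proof}

\section{The proofs}\label{s_proofs}

\subsection{Independence of the crossing order}\label{p_order}

We use the standard description of the signs by exterior products \cite{K,V}.
Given an ordering, identify $S$ with $S\otimes(v_1\wedge\dots\wedge v_q)$, where
$v_1<\dots<v_q$ are the crossings with negative markers in $S$. The group
spanned by these tensors does not depend on the ordering. Neither does the map
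\begin{equation}\label{wedge}
S\otimes\omega\ \longmapsto\ \sum_v d_v(S)\otimes(\omega\wedge v).
\end{equation}
This map corresponds to $d$, since it takes $t(S,v)$ transpositions to move $v$
to its place. Composing one identification with the inverse of another gives
$f_{12}$, and proves Theorem \ref{order}. Formula \eqref{wedge} also shows that
$d^2=0$ as soon as the maps $d_v$ commute.

\subsection{Proof that $d^2=0$ (Theorem \ref{dd})}\label{p_dd}

The \emph{edges} of $D$ are the components of $D$ with its crossings removed. A
\emph{colored state} $(u,c)$ is a Kauffman state $u$ together with a coloring
$c$ of the edges by $\pm1$ which is constant along each circle of $u$. Let $V$
be the complex inner product space with the colored states as an orthonormal
basis. Put $\zeta=\exp(\pi\sqrt{-1}/4)$.

Say that $v$ is \emph{free} in $(u,c)$ if its marker is positive and all the
edges at $v$ have the same color $c(v)$. In that case $(u_v,c)$ is again a
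colored state. Define $E_v\colon V\to V$ by
\[
E_v(u,c)=
\begin{cases}
\sqrt2\,\zeta^{c(v)}\,(u_v,c) & \text{if $v$ is free in $(u,c)$,}\\
0 & \text{otherwise.}
\end{cases}
\]
The operator $E_v$ changes neither the coloring nor the other markers. Hence
\begin{equation}\label{EE}
E_vE_w=E_wE_v .
\end{equation}

Identify an enhanced state $S$ over $u$ with the vector
\[
S=\sum_c\ \Bigl(\ \prod_{\gamma\text{ a circle of }u}
\frac{\zeta^{S(\gamma)c(\gamma)}}{\sqrt2}\Bigr)\,(u,c)\ \in V .
\]
For each $u$, this change of basis is a tensor power of the unitary matrix
$\frac1{\sqrt2}\left(\begin{smallmatrix}\zeta&\zeta^{-1}\\ \zeta^{-1}&\zeta
\end{smallmatrix}\right)$. So the enhanced states form a second orthonormal
basis of $V$.

\begin{lemma}\label{cos}
The coefficient of $S'$ in $E_v(S)$ is zero unless $S$ and $S'$ are adjacent at
$v$. If they are, it equals
$2^{(3-n)/2}\cos\bigl(\tfrac\pi4(1-\Delta\ell)\bigr)$, that is,
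\[
n=3:\quad
\begin{array}{c|rrrr}
\Delta\ell&-3&-1&1&3\\ \hline
\text{coefficient}&-1&0&1&0
\end{array}
\qquad\qquad
n=2:\quad
\begin{array}{c|rrr}
\Delta\ell&-2&0&2\\ \hline
\text{coefficient}&-1&1&1
\end{array}
\]
\end{lemma}

\begin{proof}
We may assume that $S$ lies over $u$ and $S'$ over $u_v$. The colorings which
contribute to $\langle E_v(S),S'\rangle$ give one color to all the active
circles and arbitrary colors to the common circles. So the sum over colorings
factors. A common circle with labels $\ve$ and $\ve'$ gives
$\frac12\sum_{c=\pm1}\zeta^{c(\ve-\ve')}$, which is $1$ if $\ve=\ve'$ and $0$
otherwise. When all these labels agree, the active circles give
$\sqrt2\cdot2^{-n/2}\sum_{c=\pm1}\zeta^{c(1-\Delta\ell)}$.
\end{proof}

\begin{lemma}\label{lead}
If $F\ne\RP^2$, then $E_v=d_v+(\text{terms which do not increase }\tau)$. If
$F=\RP^2$, this holds on the changes that are not twisted.
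\end{lemma}

\begin{proof}
Let $S$ and $S'$ be adjacent with $\Delta\tau\ge1$, so that $k\ge1$ in
\eqref{k}. Suppose that $n=3$. Then either $k=3$ and $\Delta\ell=\Delta\tau$, or
$k=1$, $\Delta\tau=1$ and $\Delta\ell\ge-1$. In both cases $\Delta\ell\ne-3$, so
the coefficient is $1$ if $\Delta\ell=\Delta\tau=1$ and $0$ otherwise. Suppose
that $n=2$ and $F\ne\RP^2$. Then $k=1$, $\Delta\tau=1$ and $\Delta\ell\ge0$, so
the coefficient is $1$. This is the rule \eqref{rule}.
\end{proof}

For $F\ne\RP^2$, it follows that $d_vd_w$ is the part of $E_vE_w$ which
increases $\tau$ by $2$. By \eqref{EE}, $d_vd_w=d_wd_v$, as required.

Now let $F=\RP^2$. On a twisted change $\Delta\tau$ is even by \eqref{k}, so
$d_v$ vanishes there. Thus $d_v$ is the leading term of the integer matrix
$E_v'$ obtained from $E_v$ by replacing the entries of twisted changes with
zeros. It suffices to show that $E'_v$ and $E'_w$ commute modulo $2$.

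Compare the two paths from a state $u$ to $(u_v)_w$. A twisted change preserves
the number of circles, and any other change alters it by one. So the numbers of
twisted changes on the two paths have the same parity. If both numbers are zero,
apply \eqref{EE}. If neither is zero, both composites vanish. Otherwise one path
has two twisted changes and the other has none. The second of these two changes
acts on the circle produced by the first, for otherwise it would already be
twisted at $u$ and would begin the other path. On the label of that circle, the
composite of the $E$'s is the square of a $2\times2$ matrix with odd entries, so
it is even. By \eqref{EE}, the composite along the other path is even too. This
proves Theorem \ref{dd}.

\begin{remark}\label{gauss}
Read the labels $-$ and $+$ as the Gaussian integers $1$ and $\sqrt{-1}$. Lemma
\ref{cos} then says that $E_v$ is the product of $\Z[\sqrt{-1}]$, its coproduct
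for the trace $\operatorname{Im}$, or multiplication by $1+\sqrt{-1}$. This is
the member $\lambda=\mu=a=1$, $\beta=0$, $t=-1$ of the family of rank two
theories in \cite{TT}.
\end{remark}

\subsection{Cancelling a small circle}\label{p_local}

From now on all chain groups are tensored with $G$, which we omit from the
notation. Let a Reidemeister move take place in a disk $B\subset F$. By Theorem
\ref{order}, we may put the crossings in $B$ first. For a crossingless tangle
$T$ in $B$, let $C(T)$ be the complex of the diagram which equals $T$ in $B$ and
$D$ outside. It depends only on the isotopy class of $T$ relative to
$\partial B$.

The chain group of either diagram is the sum of the groups $C(T)$ over the
smoothings $T$ of its crossings in $B$. A summand with $p$ positive and $q$
negative markers in $B$ has both $i$ and $j$ shifted by $p-q$. The differential
is
\[
d=\dout+(-1)^m\delta .
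\]
Here $\dout$ is the differential of the complexes $C(T)$, $m$ counts the
negative markers outside $B$, and $\delta=\sum_{v\in B}\pm d_v$, with signs
counting only the later negative markers in $B$. We call the maps
$d_v\colon C(T)\to C(T')$ \emph{saddles}. By Theorem \ref{dd} they commute with
$\dout$.

Suppose that $T$ has a closed component $O$, which is necessarily trivial. The
label of $O$ splits $C(T)$ as $O_+\oplus O_-$, where $O_\pm$ is a copy of
$C(T\setminus O)$ with $j$ shifted by $\pm2$. From the first three rows of
\eqref{table} we read the following two facts.
\begin{itemize}
\item[(M)] A saddle which merges $O$ into another component restricts to the
identity map $O_-\to C(T\setminus O)$.
\item[(S)] A saddle which splits $O$ off, followed by the projection to $O_+$,
is the identity map $C(T\setminus O)\to O_+$.
\end{itemize}
We will use them to find subcomplexes and quotient complexes $X\oplus Y$ in
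which $\dout$ preserves $X$ and $Y$, and $\delta$ maps $X$ isomorphically onto
$Y$. Such a complex, written $(X\to Y)$, is the cone of an isomorphism, and so
it is acyclic.

\subsection{The first Reidemeister move}\label{p_I}

For a negative kink, $\delta$ is the splitting saddle $C(D)\to O_+\oplus O_-$.
The map $\rho_I$ is an isomorphism of $C(D)$ onto the subcomplex $O_-$, with
$(i,j)$ shifted by $(-1,-3)$. The quotient $(C(D)\to O_+)$ is acyclic by (S).

For a positive kink, $\delta$ is the merging saddle $O_+\oplus O_-\to C(D)$. The
subcomplex $(O_-\to C(D))$ is acyclic by (M). The quotient $O_+$ is $C(D)$ with
$(i,j)$ shifted by $(1,3)$. This proves parts (2) and (3) of Theorem \ref{main}.

\subsection{The second Reidemeister move}\label{p_II}

We write tangles in braid notation. Let $1$ be the identity tangle, and let
$e_a$ be the tangle with a cap and a cup in positions $a$, $a+1$. Let $\sigma_a$
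be the crossing whose positive smoothing is $1$ and whose negative smoothing is
$e_a$. For $\sigma_a^{-1}$ the two smoothings are exchanged. Note that
$e_ae_a=e_a\sqcup O$.

The second move replaces $1$ by $\sigma_1\sigma_1^{-1}$. For the new diagram,
$\delta$ has the form
\[
C(e_1)\longrightarrow C(1)\oplus C(e_1e_1)\longrightarrow C(e_1).
\]
The saddle into $C(e_1e_1)=O_+\oplus O_-$ splits $O$ off, and the saddle out of
it merges $O$. By (M), $O_-$ and the last term form an acyclic subcomplex $N$.
Modulo $N$, the summand $C(1)$ is a subcomplex, and the quotient by it is
$(C(e_1)\to O_+)$, which is acyclic by (S). So the new diagram has the homology
of $C(1)$. This summand has one marker of each sign in $B$, so no grading is
shifted.

\subsection{The third Reidemeister move}\label{p_III}

Up to a rotation of $B$, a third move is either
$\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ or the move
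between the inverses of these words. The latter is a consequence of the former
and of second moves, so we treat only the former.

Order the crossings of $\sigma_1\sigma_2\sigma_1$ from left to right. Then
$\delta$ has the form
\[
C(1)\to C(e_1)\oplus C(e_2)\oplus C(e_1)\to
C(e_1e_2)\oplus C(e_1e_1)\oplus C(e_2e_1)\to C(e_1e_2e_1).
\]
Writing $\partial$ for each of the saddles, we have
\[
\delta(x)=(\partial x,\partial x,\partial x),\qquad
\delta(y,z,y')=(\partial y-\partial z,\ \partial y-\partial y',\
\partial z-\partial y').
\]
As before, both saddles into $C(e_1e_1)=O_+\oplus O_-$ split $O$ off, and the
saddle out of it merges $O$. By (M), $O_-$ and the last term form an acyclic
subcomplex $N$. By (S), the $O_+$ component of $\delta(y,z,y')$ is $y-y'$.
Therefore, modulo $N$, the elements with $y=y'$ and with zero $O_+$ component
form a subcomplex $P$. The quotient by $P$ is
\[
\bigl((C(e_1)\oplus C(e_1))/\text{diagonal}\ \to\ O_+\bigr),
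\]
which is acyclic. So the diagram has the homology of $P$. Explicitly, $P$ is
\[
C(1)\longrightarrow C(e_1)\oplus C(e_2)\longrightarrow
C(e_1e_2)\oplus C(e_2e_1),
\]
\[
\delta(x)=(\partial x,\partial x),\qquad
\delta(y,z)=(\partial y-\partial z,\ \partial z-\partial y),
\]
with $i$ and $j$ shifted by $3$, $1$ and $-1$ in the three terms.

None of these five tangles has a closed component, so each saddle in $P$ is
determined by its source and target. The description of $P$ is symmetric in the
indices $1$ and $2$. Hence the same argument applied to
$\sigma_2\sigma_1\sigma_2$ leads to the same graded complex $P$, and the two
diagrams have isomorphic homology groups. This completes the proof of Theorem
\ref{main}.

\end{document}
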